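\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Lc}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{A MINIMAX OPTIMAL GRAPH LAPLACIAN FOR MANIFOLDS WITH UNKNOWN BOUNDARY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the recovery of the Neumann eigenpairs of a weighted Laplacian from $n$ independent samples of an unknown Lipschitz density on an unknown $d$-dimensional manifold with boundary. Existing error bounds for graph Laplacians in this setting are of at most first order in the bandwidth $\e$. We construct a symmetric graph Laplacian with nonnegative weights that restores the tangential diffusion lost near the boundary, without locating the boundary. For $d\ge3$ its eigenvalues, and its eigenvectors in the $L^2$ norm, converge as $O(\e^2)$ whenever $\e\ge n^{-1/(d+2)}$. The resulting rate $n^{-2/(d+2)}$ improves on the rate $n^{-2/(d+4)}$ known for graph Laplacians on closed manifolds. We also prove that no estimator of the eigenfunctions converges faster over this class of densities, even if it is given the manifold. For $d=2$ the upper and lower bounds differ by a factor $\sqrt{\log n}$.
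\end{abstract}

\section{Background}

Eigenvectors of graph Laplacians are the basis of spectral clustering, Laplacian eigenmaps and diffusion maps \cite{BN,CL}. In the usual model, $n$ points are drawn from a density $\rho$ on a $d$-dimensional manifold $\M$, and points closer than a bandwidth $\e$ are joined by weighted edges. The eigenpairs of the graph then approximate those of a weighted Laplacian on $\M$, whose weight is a power of $\rho$ determined by the normalization. The speed of this approximation decides how much data these methods need.

For closed manifolds the known rates have improved steadily; we quote them up to logarithms. Building on \cite{BIK}, the rate $n^{-1/(2d)}$ was proved in \cite{GGHS}, and $n^{-1/(d+4)}$ in \cite{CG}. Cheng and Wu \cite{CW} obtained $n^{-2/(d+4)}$ for eigenvalues and $n^{-2/(d+6)}$ for eigenvectors. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} reached $n^{-2/(d+4)}$ for eigenpairs, and showed that this is the minimax rate in $H^1$ for $C^2$ densities. In the $L^2$ norm, Chaubet and Divol \cite{CD} found the minimax rate $n^{-(\beta+1)/(2\beta+d)}$ for eigenfunctions when $d\ge3$ and the density has smoothness $\beta\ge2$. Their estimator is not a graph Laplacian, and it requires a closed manifold that is known in advance.

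Less is available when $\M$ has a boundary, as it does whenever the data depend on a parameter with a bounded range. The limit operator then carries a Neumann condition \cite{CL,SW}, and the error bounds in \cite{Lu,TS,PH,VBA} are of at most first order in $\e$. The bound of Armstrong and Venkatraman \cite{AV} for the Dirichlet problem on a Poisson cloud is also linear in the bandwidth. It holds down to the connectivity scale, where it gives about $n^{-1/d}$. For the standard graph Laplacian the first-order error is real (Remark \ref{rem:bias}). To our knowledge it has remained open whether a graph Laplacian can be second-order accurate in the presence of an unknown boundary, and whether one can attain a minimax rate in $L^2$, with or without boundary.

We answer both questions by constructing a matrix with three properties:
\begin{enumerate}
\item It is the Laplacian of an undirected graph with nonnegative weights, computed from pairwise distances alone.
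\item Its bias is $O(\e^2)$ on manifolds with boundary, for densities that are only Lipschitz.
\item For $d\ge3$ and $\e=n^{-1/(d+2)}$, its eigenvalues and eigenvectors converge at the rate $n^{-2/(d+2)}$. For the eigenvectors this is the minimax rate in $L^2$.
\end{enumerate}

The construction comes from an idea of You, Lu, Trask and Yu \cite{YLTY} in nonlocal diffusion. They observed that a kernel cut off by the boundary loses part of its \emph{tangential} diffusion. Second-order accuracy for the Neumann problem returns when this part is restored by nonnegative interactions in a collar, while the normal derivatives are handled through the boundary condition and the equation. Their correction is built from the normal, the curvature and the parallel curves of a given convex planar domain. Later work on rates for nonlocal models, such as \cite{ZMS,HST}, also takes the domain as given. In the first part of this paper we show that the lost tangential diffusion can be read off from a vertex degree and restored with no geometric input. In the second part we show that sampling preserves second-order accuracy down to $\e=n^{-1/(d+2)}$, where the graph Laplacian is no longer pointwise consistent.

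Section \ref{sec:form} defines the graph Laplacian, and Section \ref{sec:cons} proves that its continuum counterpart is consistent to second order. Section \ref{sec:stab} controls the sampling error and compares the discrete and continuous resolvents. The convergence rate is Theorem \ref{thm:main} in Section \ref{sec:rate}, and the matching lower bound is Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:concl} lists what remains open. Three technical proofs are deferred to the appendix.

\section{A Boundary-Corrected Graph Laplacian}\label{sec:form}

Let $\M\subset\R^N$ be a compact connected $C^\infty$ submanifold of dimension $d\ge2$, whose boundary is smooth or empty. The operators $\nabla,\dv,\Delta$ and the volume element $dx$ are those of $\M$, and tangent vectors are regarded as vectors in $\R^N$. We write $B(x,r)=\{y\in\M:|y-x|<r\}$. Let $s$ be the geodesic distance to $\partial\M$, with $s=\infty$ if there is no boundary, and put
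\[
\M_r=\{s<r\},\qquad \partial_s=\nabla s\cdot\nabla,\qquad H^2_*=\{u\in H^2(\M):\partial_su=0\text{ on }\partial\M\}.
\]
For a pair of points $x,y$ we abbreviate $\xi=y-x$ and $\delta u=u(y)-u(x)$.

Let $\mathcal P(A)$ be the set of Lipschitz probability densities with $A^{-1}\le\rho\le A$ and $|\nabla\rho|\le A$. For $\rho\in\mathcal P(A)$ and $d\mu=\rho\,dx$, the local problem is
\begin{equation}\label{local}
\Lc u:=-\rho^{-1}\dv(\rho\nabla u)=\lambda u\ \text{ in }\M,\qquad \partial_su=0\ \text{ on }\partial\M .
\end{equation}
Its form is $\En(u,v)=\int\nabla u\cdot\nabla v\,d\mu$. Its eigenvalues are $0=\lambda_1<\lambda_2\le\cdots$, with eigenfunctions $u_j$ orthonormal for the inner product $(\cdot,\cdot)_\mu$ of $L^2(\mu)$. Since $\Lc=-\Delta-\nabla\log\rho\cdot\nabla$, the domain of $\Lc$ is $H^2_*$, and $\|u\|_{H^2}\asymp\|(\Lc+1)u\|_{L^2}$ there, uniformly over $\mathcal P(A)$. For $k\ge2$ and $0<g\le1$ we denote by $\mathcal P_k(A,g)$ the subset on which $\lambda_k-\lambda_{k-1}\ge g$ and $\lambda_{k+1}-\lambda_k\ge g$.

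Fix $q\in C^\infty([0,\infty))$ with $q'<0$ on $[0,1)$ and $q=0$ on $[1,\infty)$. We use two nonnegative kernels,
\begin{equation}\label{kernels}
Q(x,y)=\e^{-d}q\Big(\frac{|\xi|^2}{\e^2}\Big),\qquad K(x,y)=-2\e^{-d-2}q'\Big(\frac{|\xi|^2}{\e^2}\Big).
\end{equation}
The gradient of $Q$ with respect to $y\in\R^N$ is $-K\xi$. We also set
\[
\bar q(t)=\int_{\R^{d-1}}q(|\zeta|^2+t^2)\,d\zeta,\qquad \Theta(t)=\int_0^\infty\bar q(t'-t)\,dt'.
\]
The function $\Theta$ increases from $\Theta_\infty/2$ at $t=0$ to a constant $\Theta_\infty$, which it equals for $t\ge1$.

To find the correction, let $\M$ be a flat half-space, let $x$ lie at depth $\e t$, and let $p$ be a unit vector parallel to the boundary. Integration by parts along $p$ produces no boundary term, so
\[
\int_\M K\,(\xi\cdot p)^2\,dy=\int_\M Q\,dy=\Theta(t).
\]
The kernel $K/\Theta_\infty$ therefore lacks the amount $1-\Theta(t)/\Theta_\infty$ of tangential diffusion. This amount is the coefficient of the tangential term in \cite[Eq.~(2.2)]{YLTY}. We restore it by adding the interactions $m(t)K$, where
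\begin{equation}\label{m}
m(t)=\frac1{\Theta(t)}-\frac1{\Theta_\infty}\ge0,\qquad m(t)\Theta(t)=1-\frac{\Theta(t)}{\Theta_\infty}.
\end{equation}
The corrected kernel is $K/\Theta(t)$. Although $t$ is unknown, $\rho(x)\Theta(t)$ is approximately the degree of $x$ for the kernel $Q$, and this can be observed.

Let $X_1,\dots,X_n$ be independent with law $\mu$, and let $\mu_n$ be their empirical measure. We identify $\R^n$ with $L^2(\mu_n)$, whose inner product and norm are $(\cdot,\cdot)_n$ and $\|\cdot\|_n$. The proposed graph Laplacian is
\begin{equation}\label{Ln}
(L_nf)_i=\sum_jw_{ij}(f_i-f_j),\qquad w_{ij}=K(X_i,X_j)\Big(\frac1{d_i}+\frac1{d_j}\Big),\qquad d_i=\sum_{l=1}^nQ(X_i,X_l).
\end{equation}
Put $D_n(x)=\int Q(x,y)\,d\mu_n(y)$ and $D(x)=\int Q(x,y)\,d\mu(y)$. The form of $L_n$ and its continuum counterpart are
\[
\En_n(f,h)=(L_nf,h)_n=\iint\frac{K\,\delta f\,\delta h}{D_n(x)}\,d\mu_n(y)\,d\mu_n(x),\qquad
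\En_\e(u,v)=\iint\frac{K\,\delta u\,\delta v}{D(x)}\,d\mu(y)\,d\mu(x).
\]
The discrete energy norm is $\|f\|_{S_n}^2=\|f\|_n^2+\En_n(f,f)$. The eigenvalues of $L_n$ are $\lambda_{1,n}\le\lambda_{2,n}\le\cdots$, with eigenvectors $\phi_j$ orthonormal in $L^2(\mu_n)$. A vector $f$ is extended to new points by
\[
\mathcal A_nf(x)=\frac1{D_n(x)}\int Q(x,y)f(y)\,d\mu_n(y),
\]
with the value $0$ where $D_n(x)=0$.

\begin{rem}
Kernel pairs related as in \eqref{kernels}, and their use in the divergence theorem, come from the point integral method \cite{LSS}. The symmetrization $1/d_i+1/d_j$ has been used with Gaussian kernels in \cite{MH,PH}. What we add is that dividing the kernel $K$ by the degree of the kernel $Q$ performs the tangential correction of \cite{YLTY}, together with the error analysis that follows from this.
\end{rem}

\section{Second-Order Consistency}\label{sec:cons}

From now on $\e\le\e_0$. The threshold $\e_0$ and the constants in $\ls$, $\asymp$ and $O(\cdot)$ depend only on $\M,q,A$ and on fixed parameters such as $k$ and $g$.

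In nearly isometric charts onto balls or half-balls, two points with $|\xi|<\e$ are joined by a coordinate segment of length at most $2|\xi|$. Taylor's formula along these segments gives
\begin{equation}\label{taylor}
\e^{-d}\iint_{|\xi|<\e}|\delta w|\ls\e\|w\|_{W^{1,1}},\qquad
\e^{-d}\iint_{|\xi|<\e}|\delta u-\xi\cdot\nabla u(y)|^2\ls\e^4\|u\|_{H^2}^2 .
\end{equation}
Integration along the geodesics normal to $\partial\M$ gives
\begin{equation}\label{collar}
\|w\|_{L^1(\M_{3\e})}\ls\e\|w\|_{W^{1,1}},\qquad
\|\partial_su\|_{L^2(\M_{3\e})}\ls\e\|u\|_{H^2}\quad(u\in H^2_*).
\end{equation}
As in \cite{YLTY}, we compute moments of the kernel by comparing $\M$ with a tangent half-space.

\begin{lem}\label{lem:half}
Let $F\in C^\infty([0,\infty))$ be constant on $[1,\infty)$, and let $t=s(x)/\e$. Then
\begin{align}
\int Q\,F(s(y)/\e)\,dy&=\int_0^\infty\bar q(t'-t)F(t')\,dt'+O(\e),\label{mom0}\\
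\int Q\,\xi\,F(s(y)/\e)\,dy&=\e\,b(t)\nabla s(x)+O(\e^2),\label{mom1}
\end{align}
where $b$ is smooth, depends only on $F$, $q$ and $d$, and vanishes on $[2,\infty)$. Formula \eqref{mom1} also holds for the kernel $\e^2K$, with a different $b$. If $s(x)\ge3\e$, the error in \eqref{mom0} is $O(\e^2)$.
\end{lem}

\begin{proof}
See Appendix \ref{app:half}.
\end{proof}

In particular $D=\rho\,\Theta(s/\e)+O(\e)$. Hence $D\asymp1$ and
\begin{equation}\label{rhoD}
\frac{\rho}{D}=\frac1{\Theta_\infty}+m(s/\e)+O(\e).
\end{equation}
We first deduce a pointwise bound.

\begin{lem}\label{lem:point}
For smooth $v\in H^2_*$ and $x\in\M$,
\[
\e^{-2}\Big|\int Q\,\delta v\,d\mu(y)\Big|+\Big|\int K\Big(\frac1{D(x)}+\frac1{D(y)}\Big)\delta v\,d\mu(y)\Big|\ls \sup_{B(x,3\e)}\big(|\nabla v|+|\nabla^2v|\big).
\]
\end{lem}

\begin{proof}
Call the right-hand side $S$. Then $\delta v=\xi\cdot\nabla v(x)+O(\e^2S)$. By \eqref{mom1} and \eqref{rhoD}, both terms on the left are at most $C\e^{-1}|\partial_sv(x)|1_{\M_{2\e}}(x)+CS$. The boundary condition gives $|\partial_sv(x)|\ls\e S$ for $x\in\M_{2\e}$.
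\end{proof}

The next lemma uses the boundary condition and the operator $\Lc$ to remove normal derivatives from integrals over the collar.

\begin{lem}\label{lem:normal}
Let $\Psi\in C^\infty([0,\infty))$ vanish on $[2,\infty)$. For smooth $u,v\in H^2_*$,
\[
\Big|\int\Psi(s/\e)\,\nabla^2u(\nabla s,\nabla v)\,d\mu\Big|+\Big|\int\Psi(s/\e)\,\Lc u\,\partial_sv\,d\mu\Big|\ls\e\|u\|_{H^2}\|v\|_{H^2}.
\]
\end{lem}

\begin{proof}
The second integral is bounded by \eqref{collar}. For the first, write
\[
\nabla^2u(\nabla s,\nabla v)=\nabla(\partial_su)\cdot\nabla v-\nabla^2s(\nabla u,\nabla v).
\]
The last term is controlled by \eqref{collar} with $w=|\nabla u||\nabla v|$. Integration by parts gives
\[
\int\Psi(s/\e)\nabla(\partial_su)\cdot\nabla v\,d\mu=\int\partial_su\,\big(\Psi(s/\e)\Lc v-\e^{-1}\Psi'(s/\e)\partial_sv\big)\,d\mu,
\]
and we apply \eqref{collar} to $\partial_su$ and $\partial_sv$.
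\end{proof}

These lemmas lead to the main result of the section.

\begin{thm}\label{thm:cons}
For smooth $u,v\in H^2_*$ we have $|\En_\e(u,v)-\En(u,v)|\ls\e^2\|u\|_{H^2}\|v\|_{H^2}$.
\end{thm}

\begin{proof}
We may assume $\|u\|_{H^2}=\|v\|_{H^2}=1$.

\emph{Step 1: an exact identity.} Fix $x$, and let $\varphi$ be a smooth function of $y$. The field $Q(x,\cdot)\rho\varphi\nabla v$ has no flux through $\partial\M$. The divergence theorem therefore gives
\begin{equation}\label{div}
\int K\varphi\;\xi\cdot\nabla v\,d\mu(y)=\int Q\,(\nabla\varphi\cdot\nabla v-\varphi\Lc v)\,d\mu(y),
\end{equation}
where all derivatives are taken at $y$. Put $\alpha=\delta u-\xi\cdot\nabla u(y)$ and $\beta=\delta v-\xi\cdot\nabla v(y)$. Then
\[
\delta u\,\delta v=\alpha\beta+\alpha\;\xi\cdot\nabla v+\delta v\;\xi\cdot\nabla u,\qquad \nabla\alpha\cdot\nabla v=-\xi\cdot\partial_{\nabla v}\nabla u,
\]
where $\partial_{\nabla v}\nabla u$ is the derivative of the $\R^N$-valued function $\nabla u$ along $\nabla v$. Apply \eqref{div} with $\varphi=\alpha$. Apply it again with $\varphi=\delta v$ and with $u$ in place of $v$. With
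\[
T=\nabla u\cdot\nabla v,\qquad W=\partial_{\nabla v}\nabla u+(\Lc u)\nabla v,
\]
the result is
\begin{equation}\label{identity}
\int K\,\delta u\,\delta v\,d\mu(y)=\int Q\,(T-\xi\cdot W)\,d\mu(y)+\int\big(K\alpha\beta-Q\alpha\Lc v-Q\beta\Lc u\big)\,d\mu(y).
\end{equation}
Note that $\|T\|_{W^{1,1}}+\|W\|_{L^1}\ls1$. We integrate \eqref{identity} against $d\mu(x)/D(x)$. By \eqref{taylor} and the Cauchy--Schwarz inequality, the last integral contributes $O(\e^2)$.

\emph{Step 2: the term with $W$.} By \eqref{rhoD} and \eqref{mom1}, with the roles of $x$ and $y$ exchanged,
\[
\int Q\,\xi\,\frac{d\mu(x)}{D(x)}=-\e\,b(s(y)/\e)\nabla s(y)+O(\e^2).
\]
Since $W\cdot\nabla s=\nabla^2u(\nabla s,\nabla v)+\Lc u\,\partial_sv$, Lemma \ref{lem:normal} shows that this term also contributes $O(\e^2)$.

\emph{Step 3: the term with $T$.} By the definition of $D$, we have $\int Q\,d\mu(y)/D(x)=1$ at every $x$, including those in the collar. Hence
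\[
\En_\e(u,v)-\En(u,v)=\iint Q\,\delta T\,\frac{\rho(x)\rho(y)}{D(x)}\,dy\,dx+O(\e^2).
\]
For $|\xi|<\e$, \eqref{rhoD} gives
\[
\frac{\rho(x)\rho(y)}{D(x)}=\frac{\rho(x)+\rho(y)}{2\Theta_\infty}+m(s(x)/\e)\rho(y)+O(\e).
\]
The first term is symmetric in $x$ and $y$, so it contributes nothing. The last contributes $O(\e^2)$ by \eqref{taylor}. By \eqref{mom0}, the middle term contributes
\[
\int T\,\big[\psi(s/\e)+O(\e)1_{\M_{3\e}}\big]\,d\mu,\qquad \psi(t)=\int_0^\infty\bar q(t'-t)m(t')\,dt'-m(t)\Theta(t).
\]
The $O(\e)$ part is $O(\e^2)$ by \eqref{collar}. The function $\psi$ vanishes on $[2,\infty)$, and $\int_0^\infty\psi=0$ by Fubini's theorem. Thus $\Psi(t)=\int_0^t\psi$ vanishes at $0$ and on $[2,\infty)$. Integrating by parts and using \eqref{collar} again, we get
\[
\int T\psi(s/\e)\,d\mu=-\e\int\Psi(s/\e)\dv(T\rho\nabla s)\,dx=-\e\int\Psi(s/\e)\,\partial_sT\,d\mu+O(\e^2).
\]
Finally $\partial_sT=\nabla^2u(\nabla s,\nabla v)+\nabla^2v(\nabla s,\nabla u)$, and Lemma \ref{lem:normal} completes the proof.
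\end{proof}

\begin{rem}\label{rem:bias}
The correction cannot be omitted. Let $\rho$ be constant and replace $D$ by the constant $\rho\Theta_\infty$. This gives the form $\En_\e^0$ of the standard unnormalized graph Laplacian. For a fixed smooth $u\in H^2_*$, \eqref{identity} and Lemma \ref{lem:half} yield
\[
\En^0_\e(u,u)=\En(u,u)-\e\int_0^1\Big(1-\frac{\Theta}{\Theta_\infty}\Big)dt\int_{\partial\M}|\nabla u|^2\rho+O(\e^2).
\]
By the min--max principle, the first nonzero eigenvalue of $\En_\e^0$ is at most $\lambda_2-c\e$ for small $\e$, unless $u_2$ is locally constant on $\partial\M$.
\end{rem}

\section{Stability and Asymptotic Property}\label{sec:stab}

In this section and the next we assume
\begin{equation}\label{regime}
n^{-1/(d+2)}\le\e\le\e_0 .
\end{equation}

We will test the graph with functions that are smooth at scale $\e$. Let $\Pi$ be the spectral projection of the unweighted Neumann Laplacian $-\Delta$ onto $[0,\e^{-2}]$. Its range $V$ is a finite-dimensional space of smooth functions in $H^2_*$. By elliptic regularity \cite[Ch.~5]{Tay}, $\|v\|_{H^j}\asymp\|(1-\Delta)^{j/2}v\|_{L^2}$ for $v\in V$ and each $j\ge0$. The same holds on $H^1$ for $j=1$ and on $H^2_*$ for $j=2$. Consequently $\Pi$ is uniformly bounded on $L^2$, $H^1$ and $H^2_*$, and
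\begin{equation}\label{Pi}
\begin{gathered}
\|v\|_{H^{i+j}}\ls\e^{-j}\|v\|_{H^i}\quad(v\in V),\qquad \|w-\Pi w\|_{L^2}\ls\e\|w\|_{H^1}\quad(w\in H^1),\\
\|z-\Pi z\|_{L^2}+\e\|z-\Pi z\|_{H^1}\ls\e^2\|z\|_{H^2}\quad(z\in H^2_*).
\end{gathered}
\end{equation}

Let $\{p_a\}$ be a maximal $\e/10$-separated subset of $\M$; it has $O(\e^{-d})$ points. Choose a smooth partition of unity $\{\chi_a\}$ with
\[
\chi_a\ge0,\qquad \supp\chi_a\subset B(p_a,\e/5),\qquad |\nabla^j\chi_a|\ls\e^{-j},\qquad \int\chi_a\,dx\asymp\e^d.
\]
Fix an integer $\ell>d/2$ and put $B_a=B(p_a,5\e)$. For a function or tensor field $\varphi$ and a sequence $c=(c_a)$, define
\[
[\varphi]_a=\max_{0\le j\le\ell}\e^j\sup_{B_a}|\nabla^j\varphi|,\qquad |c|_r=\Big(\e^d\sum_a|c_a|^r\Big)^{1/r}.
\]
The Sobolev inequality at scale $\e$ reads
\begin{equation}\label{sob}
\|\varphi\|_{L^\infty}^2\ls\e^{-d}\sum_{j\le\ell}\e^{2j}\|\nabla^j\varphi\|_{L^2}^2 .
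\end{equation}
Apply it to cutoffs of the derivatives of $\varphi$ near each $B_a$, and use H\"older's inequality and the bounded overlap of these neighborhoods. This gives
\begin{equation}\label{amalgam}
|[\varphi]|_r\ls\sum_{j\le2\ell}\e^j\|\nabla^j\varphi\|_{L^r}\qquad(2\le r<\infty).
\end{equation}

We measure the sampling error $\nu=\mu_n-\mu$ locally by
\[
\omega_a=\sup\Big\{\e^{-d}\Big|\int\varphi\,d\nu\Big|:\ \varphi\in C^\infty(\M),\ \supp\varphi\subset B_a,\ [\varphi]_a\le1\Big\},
\]
and we define
\[
\tau=\e+|\omega|_{2d},\qquad \G=\Big\{\max_a\omega_a\le\e^{1/2}\Big\}.
\]

\begin{lem}\label{lem:prob}
We have $\E\tau^2\ls\e^2$, and $\mathbb P(\G^c)\le C_Rn^{-R}$ for every $R>0$.
\end{lem}

\begin{proof}
See Appendix \ref{app:prob}.
\end{proof}

The rest of this section is deterministic, and we work on the event $\G$. There $\tau\ls\e^{1/2}$. Testing $\nu$ with $Q(x,\cdot)$ and with $\chi_a$ shows that $D_n\asymp1$ on $\M$ and $\int\chi_a\,d\mu_n\asymp\e^d$. It follows that
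\begin{equation}\label{sample}
\mu_n(B_a)\ls\e^d,\qquad \|\varphi\|_n^2\ls\e^d\sum_a\sup_{\supp\chi_a}|\varphi|^2 .
\end{equation}
Let $r=2d/(d-1)$, so that $H^1\subset L^r$ and $1/r+1/(2d)=1/2$. From \eqref{Pi}, \eqref{amalgam} and H\"older's inequality we obtain, for $v\in V$ and $i=0,1,2$,
\begin{equation}\label{holder}
|[\nabla^iv]|_2\ls\|v\|_{H^i},\qquad |\omega\,[\nabla^iv]|_2\le|\omega|_{2d}\,|[\nabla^iv]|_r\ls\tau\|v\|_{H^{i+1}}.
\end{equation}
In particular $\|v\|_n\ls\|v\|_{L^2}$ on $V$.

The next lemma expands the discrete form in powers of $\nu$. For $v,w\in V$ put $H(x)=\int K\,\delta v\,\delta w\,d\mu(y)$ and
\[
\Gamma_{v,w}(y)=\frac{H(y)}{D(y)}+\int\Big(\frac{K\,\delta v\,\delta w}{D(x)}-\frac{H(x)Q(x,y)}{D(x)^2}\Big)d\mu(x).
\]
This function does not depend on the sample and is linear in $w$. It satisfies
\begin{equation}\label{Gamma}
|\Gamma_{v,w}|\ls[\nabla v]_a\|\nabla w\|_{L^\infty}\quad\text{on }\supp\chi_a .
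\end{equation}

\begin{lem}\label{lem:expand}
On $\G$, for all $v,w\in V$,
\begin{align}
|(v,w)_n-(v,w)_\mu|&\ls\min\big\{\e^{1/2}\|v\|_{L^2},\ \tau\|v\|_{H^1}\big\}\,\|w\|_{L^2},\label{mass}\\
|\En_n(v,w)-\En(v,w)|&\ls\tau\|v\|_{H^2}\|w\|_{H^1},\label{first}\\
\Big|\En_n(v,w)-\En(v,w)-\int\Gamma_{v,w}\,d\nu\Big|&\ls\tau^2\|v\|_{H^2}\|w\|_{H^2},\label{second}\\
\e\|L_nv\|_n+\e^{-1}\|\mathcal A_nv-v\|_{L^2}&\ls\tau\|v\|_{H^2}.\label{strong}
\end{align}
\end{lem}

\begin{proof}
We have $|\int\chi_avw\,d\nu|\ls\e^d\omega_a[v]_a[w]_a$. Summing over $a$ and using \eqref{holder} gives \eqref{mass}.

Next let $H_n(x)=\int K\,\delta v\,\delta w\,d\mu_n(y)$ and $\kappa_a=[\nabla v]_a[\nabla w]_a$. For $x\in\supp\chi_a$ and $i,j\le\ell$,
\[
\e^{i+j}|\nabla_x^i\nabla_y^j(K\,\delta v\,\delta w)|\ls\e^{-d}\kappa_a,\qquad \e^{i+j}|\nabla_x^i\nabla_y^jQ|\ls\e^{-d}.
\]
As functions of $y$, these kernels are supported in $B_a$. So on $\supp\chi_a$, for $i\le\ell$,
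\[
\e^i|\nabla^iH|\ls\kappa_a,\quad \e^i|\nabla^i(H_n-H)|\ls\omega_a\kappa_a,\quad \e^i|\nabla^iD|\ls1,\quad \e^i|\nabla^i(D_n-D)|\ls\omega_a .
\]
Define $Z=(H_n-H)/D-H(D_n-D)/D^2$. Then $[\chi_aH/D]_a\ls\kappa_a$ and $[\chi_aZ]_a\ls\omega_a\kappa_a$. On $\supp\chi_a$,
\[
\frac{H_n}{D_n}=\frac HD+\frac D{D_n}Z=\frac HD+Z+O(\omega_a^2\kappa_a).
\]
Integrate this against $\chi_a\,d\mu_n=\chi_a\,d\mu+\chi_a\,d\nu$. Since $|\int\chi_aZ\,d\nu|\ls\e^d\omega_a^2\kappa_a$, summing over $a$ gives
\[
\En_n(v,w)=\En_\e(v,w)+\int\frac HD\,d\nu+\int Z\,d\mu+O\Big(\e^d\sum_a\omega_a^2\kappa_a\Big).
\]
The two middle terms add up to $\int\Gamma_{v,w}\,d\nu$, and each is $O(\e^d\sum_a\omega_a\kappa_a)$. By \eqref{holder},
\[
\e^d\sum_a\omega_a\kappa_a\ls\tau\|v\|_{H^2}\|w\|_{H^1},\qquad \e^d\sum_a\omega_a^2\kappa_a\ls\tau^2\|v\|_{H^2}\|w\|_{H^2}.
\]
Now \eqref{second} follows from Theorem \ref{thm:cons}. So does \eqref{first}, because $\omega_a\le1$ and $\e\|w\|_{H^2}\ls\|w\|_{H^1}$.

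For \eqref{strong}, let $x\in\supp\chi_a$ and consider
\[
L_nv(x)=-\int K\Big(\frac1{D_n(x)}+\frac1{D_n(y)}\Big)\delta v\,d\mu_n(y).
\]
Replacing $D_n$ by $D$, and then $\mu_n$ by $\mu$, changes this by $O(\e^{-1}\omega_a[\nabla v]_a)$. In the same way $\int Q\,\delta v\,d\nu(y)=O(\e\omega_a[\nabla v]_a)$. Lemma \ref{lem:point} therefore gives
\[
|L_nv(x)|+\e^{-2}|\mathcal A_nv(x)-v(x)|\ls\e^{-1}\omega_a[\nabla v]_a+[\nabla v]_a+[\nabla^2v]_a .
\]
We conclude with \eqref{sample} and \eqref{holder}.
\end{proof}

To pass from vectors to functions we need an interpolation operator, in the spirit of \cite{BIK,GGHS}.

\begin{lem}\label{lem:interp}
On $\G$ there is a linear map $I:\R^n\to V$ with $\|If\|_{H^1}\ls\|f\|_{S_n}$ and $\|f-If\|_n\ls\e\|f\|_{S_n}$.
\end{lem}

\begin{proof}
See Appendix \ref{app:interp}.
\end{proof}

\begin{lem}\label{lem:weak}
On $\G$, for all $z\in H^2_*$ and $f\in\R^n$,
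\[
|\En_n(\Pi z,f)-\En(z,If)|+|(\Pi z,f)_n-(z,If)_\mu|\ls\tau\|z\|_{H^2}\|f\|_{S_n}.
\]
\end{lem}

\begin{proof}
Write
\[
\En_n(\Pi z,f)-\En(z,If)=(L_n\Pi z,f-If)_n+(\En_n-\En)(\Pi z,If)+\En(\Pi z-z,If).
\]
The three terms are bounded by \eqref{strong}, \eqref{first} and \eqref{Pi} respectively, together with Lemma \ref{lem:interp}. The inner products are split in the same way, and \eqref{mass} replaces \eqref{first}.
\end{proof}

We can now compare the two resolvents and rule out spurious eigenvalues.

\begin{thm}\label{thm:res}
On $\G$, for each $h\in\R^n$ there is $v\in V$ such that
\begin{equation}\label{res}
\|v\|_{H^2}\ls\|h\|_n,\qquad \|(L_n+1)^{-1}h-v\|_{S_n}\ls\tau\|h\|_n .
\end{equation}
Moreover, $\lambda_{j,n}\ge\lambda_j-C\e^{1/2}$ for each fixed $j$.
\end{thm}

\begin{proof}
Let $\|h\|_n=1$. Define $\hat h\in V$ by $(\hat h,w)_\mu=(h,w)_n$ for all $w\in V$. Taking $w=\hat h$ and using \eqref{mass} gives $\|\hat h\|_{L^2(\mu)}\le1+C\e^{1/2}$. Put $z=(\Lc+1)^{-1}\hat h$ and $v=\Pi z$, so that $\|v\|_{H^2}\ls\|z\|_{H^2}\ls1$. For every $f\in\R^n$, Lemmas \ref{lem:weak} and \ref{lem:interp} give
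\[
\En_n(v,f)+(v,f)_n=(\hat h,If)_\mu+O(\tau\|f\|_{S_n})=(h,f)_n+O(\tau\|f\|_{S_n}).
\]
The choice $f=v-(L_n+1)^{-1}h$ proves \eqref{res}.

The map $h\mapsto\hat h$ is linear. We may therefore choose a unit vector $h$ in the span of $\phi_1,\dots,\phi_j$ with $\hat h$ orthogonal to $u_1,\dots,u_{j-1}$ in $L^2(\mu)$. Then
\[
\frac1{1+\lambda_{j,n}}\le\big((L_n+1)^{-1}h,h\big)_n=(v,\hat h)_\mu+O(\tau)=(z,\hat h)_\mu+O(\tau)\le\frac1{1+\lambda_j}+C\e^{1/2}.
\]
Since $\lambda_j\ls1$, the second claim follows.
\end{proof}

\section{Convergence Rate in the $L^2$ Norm}\label{sec:rate}

Section \ref{sec:stab} gives errors of order $\tau$. Estimates of graph residuals in negative norms were used in \cite{AV,GLV}. To gain a second factor of $\tau$ we combine them with a duality argument of Aubin--Nitsche type. The target rate is
\[
r_{n,\e}=\begin{cases}\e^2,&d\ge3,\\ \e^2+\big(|\log\e|/n\big)^{1/2},&d=2.\end{cases}
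\]
For a fixed index $j$ put $\tilde u_j=\Pi u_j$, and note that $\|\tilde u_j\|_{H^2}\ls1$. The terms that are linear in the sampling error are collected in
\[
\mathcal N_j=\sup_{w\in V,\ \|w\|_{H^2}\le1}\Big(\Big|\int\Gamma_{\tilde u_j,w}\,d\nu\Big|+\Big|\int\tilde u_jw\,d\nu\Big|\Big).
\]

\begin{lem}\label{lem:noise}
We have $\E\mathcal N_j\ls r_{n,\e}$.
\end{lem}

\begin{proof}
Split $w\in V$ into pieces $w_i$ whose spectrum for $(1-\Delta)^{1/2}$ lies in $[2^i,2^{i+1})$, where $1\le2^i\ls\e^{-1}$. By \eqref{sob} at scale $2^{-i}$, we have $\|w_i\|_{C^1}\ls2^{i(d/2-1)}\|w_i\|_{H^2}$. The Cauchy--Schwarz inequality then gives $\|w\|_{C^1}\ls S_\e\|w\|_{H^2}$, where $S_\e^2=\e^{2-d}$ for $d\ge3$ and $S_\e^2=|\log\e|$ for $d=2$.

Give $V$ the $H^2$ norm. For $y\in\M$ let $\Xi(y)\in V^*$ be the functional $w\mapsto\Gamma_{\tilde u_j,w}(y)$. By \eqref{Gamma}, $\|\Xi(y)\|\ls S_\e[\nabla\tilde u_j]_a$ on $\supp\chi_a$. The vector $\int\Xi\,d\nu$ is an average of $n$ independent centered vectors in a Hilbert space. Hence, by \eqref{Pi} and \eqref{amalgam},
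\[
\E\Big\|\int\Xi\,d\nu\Big\|^2\le\frac1n\int\|\Xi\|^2\,d\mu\ls\frac{S_\e^2}n\,|[\nabla\tilde u_j]|_2^2\ls\frac{S_\e^2}n .
\]
The same argument applies to the functionals $w\mapsto\tilde u_j(y)w(y)$. For $d\ge3$, \eqref{regime} gives $S_\e^2/n=\e^4/(n\e^{d+2})\le\e^4$.
\end{proof}

\begin{lem}\label{lem:quasi}
On $\G$, the quantity $\sigma_j=\|(L_n-\lambda_j)(L_n+1)^{-1}\tilde u_j\|_n$ satisfies
\[
\sigma_j\ls\min\{\tau,\ \tau^2+\mathcal N_j\}.
\]
\end{lem}

\begin{proof}
Let $\mathcal R(f)=\En_n(\tilde u_j,f)-\lambda_j(\tilde u_j,f)_n$. Then $\sigma_j$ is the supremum of $\mathcal R((L_n+1)^{-1}h)$ over $\|h\|_n=1$. By Lemma \ref{lem:weak} and \eqref{local},
\begin{equation}\label{R1}
|\mathcal R(f)|\ls\tau\|f\|_{S_n}\qquad(f\in\R^n).
\end{equation}
Since $\|(L_n+1)^{-1}h\|_{S_n}\le\|h\|_n$, this gives $\sigma_j\ls\tau$.

For $v\in V$, \eqref{local} and \eqref{Pi} give
\[
\En(\tilde u_j,v)-\lambda_j(\tilde u_j,v)_\mu=\big(\tilde u_j-u_j,(\Lc-\lambda_j)v\big)_\mu=O(\e^2\|v\|_{H^2}).
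\]
Together with \eqref{second}, this yields
\begin{equation}\label{R2}
|\mathcal R(v)|\ls(\tau^2+\mathcal N_j)\|v\|_{H^2}\qquad(v\in V).
\end{equation}
Given $h$, take $v$ from Theorem \ref{thm:res}. Apply \eqref{R2} to $v$ and \eqref{R1} to $(L_n+1)^{-1}h-v$.
\end{proof}

We are now in a position to prove the convergence rate.

\begin{thm}\label{thm:main}
Let $k\ge2$. There are $\e_0,C>0$, depending only on $\M,q,A,k$, such that for every $\rho\in\mathcal P(A)$ and $n^{-1/(d+2)}\le\e\le\e_0$,
\begin{equation}\label{mainval}
\E|\lambda_{k,n}-\lambda_k|\le Cr_{n,\e}.
\end{equation}
If $\rho\in\mathcal P_k(A,g)$, and $\e_0$ and $C$ may also depend on $g$, then
\begin{equation}\label{mainvec}
\E\min_\pm\Big(\|\phi_k\pm u_k\|_n+\|\mathcal A_n\phi_k\pm u_k\|_{L^2(\M)}\Big)\le Cr_{n,\e}.
\end{equation}
For $\e=n^{-1/(d+2)}$ both bounds are $O(n^{-2/(d+2)})$ if $d\ge3$, and $O(\sqrt{\log n/n})$ if $d=2$.
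\end{thm}

\begin{proof}
\emph{Step 1: the exceptional event.} We always have $w_{ij}\ls\e^{-2}$, because $d_i\ge\e^{-d}q(0)$. Hence $\lambda_{k,n}\ls n\e^{-2}$. Also $|\mathcal A_n\phi_k|\le\sqrt n$ and $\E\|u_k\|_n^2=1$. By Lemma \ref{lem:prob}, the event $\G^c$ contributes $O(n^{-1})$ to both expectations, which is at most $C\e^2$. We now work on $\G$.

\emph{Step 2: eigenvalues.} By the min--max principle, each $\lambda_j$ is comparable to the $j$th Neumann eigenvalue of $-\Delta$, uniformly in $j$ and $\rho$. So there is $J_0\ls1$ with $\lambda_{J_0+1}\ge\lambda_k+1$, and hence an index $J\in[k,J_0]$ with $\lambda_{J+1}-\lambda_J\ge1/J_0$. Put $\sigma=\e^2+\max_{j\le J}\sigma_j$. By Lemma \ref{lem:quasi}, $\sigma\ls\e^{1/2}$.

Let $j\le J$ and $0<t\le1$. Denote by $u_j'$ the orthogonal projection of $\tilde u_j$ onto the span of those $\phi_l$ with $|\lambda_{l,n}-\lambda_j|<t$. For all other $l$ we have $|\lambda_{l,n}-\lambda_j|/(\lambda_{l,n}+1)\gtrsim t$. Therefore
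\begin{equation}\label{proj}
\|\tilde u_j-u_j'\|_n\ls\sigma_j/t .
\end{equation}
By \eqref{mass} and \eqref{Pi}, the Gram matrix of $\tilde u_1,\dots,\tilde u_J$ in $L^2(\mu_n)$ is within $O(\e^{1/2})$ of the identity. Take $t=C_0\sigma$ with $C_0$ large, and then take $\e_0$ small. By \eqref{proj}, the vectors $u_1',\dots,u_J'$ are linearly independent.

The first $k$ of them lie in the span of the $\phi_l$ with $\lambda_{l,n}<\lambda_k+t$. Thus $\lambda_{k,n}<\lambda_k+t$. By Theorem \ref{thm:res}, $\lambda_{J+1,n}\ge\lambda_{J+1}-C\e^{1/2}>\lambda_J+t$. So $u_k',\dots,u_J'$ lie in the span of the $\phi_l$ with $l\le J$ and $\lambda_{l,n}>\lambda_k-t$. There must be at least $J-k+1$ such indices, which forces $\lambda_{k,n}>\lambda_k-t$. We have shown
\begin{equation}\label{val}
|\lambda_{k,n}-\lambda_k|\ls\sigma\ls\min\Big\{\e^{1/2},\ \tau^2+\sum_{j\le J}\mathcal N_j\Big\}.
\end{equation}
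Lemmas \ref{lem:prob} and \ref{lem:noise} now give \eqref{mainval}.

\emph{Step 3: eigenvectors.} Apply \eqref{val} to the indices $k$ and $k+1$, and use Step 2 for $k-1$ if $k>2$; for $k=2$ we have $\lambda_{1,n}=\lambda_1=0$. For small $\e_0$ it follows that $l=k$ is the only index with $|\lambda_{l,n}-\lambda_k|<g/2$. By \eqref{proj} with $t=g/2$, there is a number $c$ such that $\|\tilde u_k-c\phi_k\|_n\ls\sigma_k$. We may change the sign of $\phi_k$ so that $c\ge0$. Since
\[
\|\tilde u_k\|_n^2=\|\tilde u_k\|_{L^2(\mu)}^2+\int\tilde u_k^2\,d\nu=1+O(\e^2+\mathcal N_k),
\]
we have $|c-1|\ls\sigma_k+\e^2+\mathcal N_k$. Hence
\[
\|\phi_k-\tilde u_k\|_n\ls\tau^2+\mathcal N_k .
\]
Jensen's inequality and $D_n\asymp1$ give $\|\mathcal A_nf\|_{L^2}\ls\|f\|_n$. With \eqref{strong} and \eqref{Pi} we obtain
\[
\|\mathcal A_n\phi_k-u_k\|_{L^2}\ls\|\phi_k-\tilde u_k\|_n+\e\tau+\e^2\ls\tau^2+\mathcal N_k .
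\]
Finally, $\E\|u_k-\tilde u_k\|_n^2=\|u_k-\tilde u_k\|^2_{L^2(\mu)}\ls\e^4$. Taking expectations proves \eqref{mainvec}.
\end{proof}

\begin{rem}
The gap condition serves only to single out one eigenvector. For any $\rho\in\mathcal P(A)$ and fixed $t\in(0,1]$, \eqref{proj} shows that the expected $L^2(\mu_n)$ distance from $u_k$ to the span of $\{\phi_l:|\lambda_{l,n}-\lambda_k|<t\}$ is $O(r_{n,\e})$. This covers multiple eigenvalues.
\end{rem}

\section{Optimality of the Rate}\label{sec:lower}

We now show that \eqref{mainvec} cannot be improved for $d\ge3$. The argument is the usual reduction to many hypotheses \cite{Tsy}, which was applied to eigenpairs on closed manifolds in \cite{GLV,CD}. The assumption on $\rho_0$ below only ensures that the class of densities is not degenerate.

\begin{thm}\label{thm:lower}
Let $k\ge2$ and $0<g\le1/2$, and suppose that $\mathcal P_k(A/2,2g)$ contains a smooth density $\rho_0$. There is $c>0$ such that for all large $n$,
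\[
\inf_{\hat u}\ \sup_{\rho\in\mathcal P_k(A,g)}\E\min_\pm\|\hat u\pm u_k\|_{L^2(\M)}\ge c\,n^{-2/(d+2)}.
\]
The infimum is over all estimators based on $X_1,\dots,X_n$, including those that use $\M$.
\end{thm}

\begin{proof}
Constants here may depend on $\rho_0$. Let $(\lambda^0,u^0)$ be the $k$th eigenpair for $\rho_0$, and put $h=n^{-1/(d+2)}$.

\emph{Step 1: the hypotheses.} The function $u^0$ is smooth and not constant, so $|\nabla u^0|\gtrsim1$ in some interior chart. In this chart take $P\asymp h^{-d}$ disjointly supported translates $\zeta_a$ of a fixed bump function, rescaled to width $h$. Define $\varphi_a=h\dv(\zeta_a\nabla u^0)$. Then $\int\varphi_a\,dx=0$, $|\varphi_a|+h|\nabla\varphi_a|\ls1$, and for small $h$
\[
c_a:=\int\varphi_a\nabla u^0\cdot\nabla\zeta_a\,dx=h\int(\nabla u^0\cdot\nabla\zeta_a)^2\,dx+O(h^d)\gtrsim h^{d-1}.
\]
For $\theta\in\{0,1\}^P$ and a small constant $\kappa>0$, let
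\[
\rho_\theta=\rho_0+\kappa h\sum_a\theta_a\varphi_a .
\]
Then $\rho_\theta\in\mathcal P(A)$ and $\|\rho_\theta-\rho_0\|_{L^\infty}\ls h$. By the min--max principle, the first $k+1$ eigenvalues move by $O(h)$. Hence $\rho_\theta\in\mathcal P_k(A,g)$ for large $n$.

Let $(\lambda^\theta,u^\theta)$ be the $k$th eigenpair for $\rho_\theta$. For all $v\in H^1$,
\[
\Big|\int\rho_0\,(\nabla u^\theta\cdot\nabla v-\lambda^0u^\theta v)\,dx\Big|\ls h\|v\|_{H^1}.
\]
Expand $u^\theta$ in the eigenfunctions for $\rho_0$ and use the gap. After a choice of sign, this gives $\|u^\theta-u^0\|_{H^1}\ls h$.

\emph{Step 2: separation.} Define $\Lambda_a(w)=-\int w\dv(\rho_0\nabla\zeta_a)\,dx$. Since the supports are disjoint,
\begin{equation}\label{bessel}
\sum_a\Lambda_a(w)^2\ls h^{d-4}\|w\|_{L^2}^2 .
\end{equation}
Testing the equations for $u^\theta$ and $u^0$ with $\zeta_a$ gives $\Lambda_a(u^\theta-u^0)=-\kappa h\theta_ac_a+e_a(\theta)$, where
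\[
e_a(\theta)=\int(\lambda^\theta\rho_\theta u^\theta-\lambda^0\rho_0u^0)\zeta_a\,dx-\kappa h\theta_a\int\varphi_a\nabla(u^\theta-u^0)\cdot\nabla\zeta_a\,dx .
\]
By Step 1 and the Cauchy--Schwarz inequality, $\sum_ae_a(\theta)^2\ls h^{d+2}$. If $\theta$ and $\theta'$ differ in at least $P/8$ places, it follows that
\[
\sum_a\Lambda_a(u^\theta-u^{\theta'})^2\ge c\kappa^2h^d-Ch^{d+2}.
\]
By \eqref{bessel}, $\|u^\theta-u^{\theta'}\|_{L^2}\gtrsim\kappa h^2$ for large $n$. Also $\|u^\theta+u^{\theta'}\|_{L^2}\gtrsim1$, because both functions are close to $u^0$.

\emph{Step 3: testing.} By the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy}, there are at least $2^{P/8}$ nonzero vectors $\theta$ that differ from $0$ and from each other in at least $P/8$ places. The Kullback--Leibler divergence of $\rho_\theta^{\otimes n}$ from $\rho_0^{\otimes n}$ is at most
\[
n\int\frac{(\rho_\theta-\rho_0)^2}{\rho_0}\,dx\ls n\kappa^2h^2\ls\kappa^2P .
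\]
For small $\kappa$ this is below $\frac1{10}\log2^{P/8}$. Under this condition, \cite[Theorem 2.5]{Tsy} states that every estimator has, under one of the hypotheses, an error of at least half the separation with probability bounded below by a positive constant. We apply it to the semi-distance $\min_\pm\|u\pm v\|_{L^2}$. Since $h^2=n^{-2/(d+2)}$, the theorem follows.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

We have shown that the tangential boundary correction of \cite{YLTY} can be carried out on a random point cloud by a single degree normalization. The resulting graph Laplacian is second-order accurate on smooth manifolds with boundary. For Lipschitz densities and $d\ge3$, its eigenvectors converge in $L^2$ at the minimax rate $n^{-2/(d+2)}$. Not knowing the manifold or its boundary therefore has no effect on the rate.

Several questions remain. For $d=2$ our bounds differ by a factor $\sqrt{\log n}$. We do not claim that the rate is minimax for eigenvalues, or for smoother densities, where faster estimators exist on known closed manifolds \cite{CD}. The proof uses a smooth kernel and a smooth boundary, and it would be useful to cover indicator kernels, nearest-neighbor graphs and corners. It would also be of interest to adapt the barrier argument of \cite{YLTY} to obtain the rate in $L^\infty$, and to test the method numerically.

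\section{Appendix}

\subsection{Proof of Lemma \ref{lem:half}}\label{app:half}

Extend $\M$ slightly beyond its boundary, and extend $s$ as a signed distance. Near $x$ the extension is a graph over $T_x\M$:
\[
y=x+\e\zeta+\e^2\eta(\zeta),\q\!\!\qquad \zeta\in T_x\M,\quad|\zeta|\le1,
\]
where $\eta$ is bounded and orthogonal to $T_x\M$. Thus
\[
|\xi|^2=\e^2\big(|\zeta|^2+O(\e^2)\big),\qquad dy=\e^d\big(1+O(\e^2)\big)\,d\zeta .
\]
If $s(x)\ge3\e$, then $s\ge\e$ on $B(x,\e)$, so $F(s/\e)$ is constant there. In this case \eqref{mom0} holds with error $O(\e^2)$. The leading term in \eqref{mom1} vanishes because its integrand is odd in $\zeta$.

If $s(x)<3\e$, then $s(y)/\e=t+\zeta\cdot\nabla s(x)+O(\e)$. The domain of integration differs from the half-space $\{t+\zeta\cdot\nabla s(x)>0\}$ only within a slab of thickness $O(\e)$. The argument of $F$ changes by $O(\e)$ as well. Integrating over the directions orthogonal to $\nabla s(x)$ gives \eqref{mom0}. It also gives \eqref{mom1}, with
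\[
b(t)=\int_0^\infty\bar q(t'-t)(t'-t)F(t')\,dt'.
\]
For $t\ge2$, $F$ is constant on the support of the integrand and $\bar q$ is even, so $b(t)=0$. For the kernel $\e^2K$, replace $q$ by $-2q'$. \qed

\subsection{Proof of Lemma \ref{lem:prob}}\label{app:prob}

Let $\mathcal H$ be the space $H^\ell(\M)$ with squared norm $\e^{-d}\sum_{j\le\ell}\e^{2j}\|\nabla^j\varphi\|_{L^2}^2$. Fix $a$, and let $Y_i\in\mathcal H^*$ be the functional $\varphi\mapsto1_{B_a}(X_i)\varphi(X_i)$. By \eqref{sob}, $\|Y_i\|\ls1_{B_a}(X_i)$. The test functions in the definition of $\omega_a$ are bounded in $\mathcal H$. Therefore
\[
\omega_a\ls(n\e^d)^{-1}\Big\|\sum_i(Y_i-\E Y_i)\Big\|.
\]
For independent centered vectors $Z_i$ in a Hilbert space and $p\ge2$, Rosenthal's inequality \cite{Pin} states that
\[
\E\Big\|\sum_iZ_i\Big\|^p\le C_p\Big(\Big(\sum_i\E\|Z_i\|^2\Big)^{p/2}+\sum_i\E\|Z_i\|^p\Big).
\]
Since $\mu(B_a)\ls\e^d$ and $n\e^d\ge1$, we obtain $\E\omega_a^p\ls(n\e^d)^{-p/2}$. By \eqref{regime} this is at most $C\e^p$. The choice $p=2d$ gives $\E|\omega|_{2d}^{2d}\ls\e^{2d}$, and hence $\E\tau^2\ls\e^2$. Markov's inequality, a union bound and \eqref{regime} give
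\[
\mathbb P(\G^c)\ls\e^{-d}(n\e^{d+1})^{-p/2}\le n^{1-p/(2d+4)}.
\]
Since $p$ is arbitrary, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:interp}}\label{app:interp}

Define
\[
\bar f_a=\frac{\int\chi_af\,d\mu_n}{\int\chi_a\,d\mu_n},\qquad F=\sum_a\bar f_a\chi_a,\qquad If=\Pi F .
\]
Let $E_a=\iint\chi_a(x)K|\delta f|^2\,d\mu_n(y)\,d\mu_n(x)$. On $\G$ we have $\sum_aE_a\ls\En_n(f,f)$.

If the supports of $\chi_a$ and $\chi_b$ meet, then $|\xi|\le4\e/5$ on their product, and so $K\gtrsim\e^{-d-2}$ there. Jensen's inequality gives
\[
|\bar f_a-\bar f_b|^2\ls\e^{2-d}E_a,\qquad \int\chi_a|f-\bar f_a|^2\,d\mu_n\ls\e^2E_a .
\]
The second bound implies $\|f-F\|_n\ls\e\|f\|_{S_n}$. On $\supp\chi_a$ we have $F=\bar f_a+\sum_b(\bar f_b-\bar f_a)\chi_b$, with boundedly many nonzero terms. The first bound therefore implies $\|\nabla^jF\|_{L^2}\ls\e^{1-j}\|f\|_{S_n}$ for $j\ge1$. Also $\|F\|_{L^2}\ls\|f\|_n$ by Jensen's inequality. Hence $\|If\|_{H^1}\ls\|F\|_{H^1}\ls\|f\|_{S_n}$.

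By \eqref{Pi}, the function $w=F-\Pi F$ satisfies $\|w\|_{H^j}\ls\e^{1-j}\|f\|_{S_n}$ for $0\le j\le2\ell$. From \eqref{sample} and \eqref{amalgam} we conclude that $\|w\|_n\ls|[w]|_2\ls\e\|f\|_{S_n}$. Since $f-If=(f-F)+w$, the proof is complete. \qed

\end{document}
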